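\documentclass[leqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\mathbf e}
\newcommand{\Cb}{C_\beta^\lambda}
\newcommand{\dl}{\delta_\lambda}

\title[A short construction of coalescence-fragmentation processes]
{A short construction of stochastic coalescence multi-fragmentation processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an infinite system of particles in which two masses $x$ and $y$ merge at rate $K(x,y)$, while a mass $x$ breaks into pieces $\theta_1x,\theta_2x,\ldots$ at rate $F(x)\beta(d\theta)$. A theorem of Cepeda states that, under H\"older-type conditions on $K$ and $F$, finite systems converge to a strong Markov, Feller process in $\ell_\lambda$ which solves the expected martingale problem. We give a short, self-contained proof under the same hypotheses. Existence, convergence and the Feller and strong Markov properties all follow from one logarithmic estimate on two coupled finite systems, with no localization and no stochastic equation for the infinite system. The martingale problem is handled through a monotonicity property of coalescence, and we obtain true martingales.
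\end{abstract}

\maketitle

\section{Introduction}

In a mean-field model of coalescence and fragmentation, a system is described by the list of the masses of its particles. Any two masses $x$ and $y$ are replaced by $x+y$ at rate $K(x,y)$, and any mass $x$ is replaced by $\theta_1x,\theta_2x,\ldots$ at rate $F(x)\beta(d\theta)$. If there are infinitely many particles, or if the measure $\beta$ is infinite, the total jump rate may be infinite, and one has to prove that these rules define a process. For background on coalescence models, see Aldous \cite{Aldous}.\medskip

Infinite systems without fragmentation were built by Evans and Pitman \cite{EP}, Fournier \cite{F} and Fournier and L\"ocherbach \cite{FL}. The fragmentation mechanism is that of Bertoin \cite{B1,B2}, and Berestycki \cite{Be} combined the two phenomena in the exchangeable setting. For the present model, Cepeda \cite[Theorem 3.3]{C} obtained the infinite system as a limit of finite ones, in the space $\ell_\lambda$ of ordered sequences with $\sum_k m_k^\lambda<\infty$. Our purpose is to give a simpler proof of that theorem.\medskip

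The proof in \cite{C}, the only one we know of, is organized around a Poisson-driven stochastic differential equation (SDE). Finite systems are compared up to stopping times, first for two initial states and then for two truncations of $\beta$. Their limit is shown to solve the infinite SDE, which requires the control of six error terms. The Markov and martingale properties are then drawn from the SDE.\medskip

We keep the Poisson coupling of the finite systems, but use it differently. A dislocation discarded by the truncation is viewed as a trivial dislocation, so that a single computation covers a change of initial state and a change of truncation. It shows that the distance $\delta$ between two systems grows at a mean rate of at most $C(1+W)(\delta+\eta)$, where $W$ is the sum of their moments of order $\lambda$ and $\eta$ bounds the truncation errors. Hence $\log(1+\delta/\eta)$ grows at a mean rate of at most $C(1+W)$, which is integrable, and no localization is needed. This one estimate gives the limit process, the convergence and the Feller property. As it is locally uniform in the initial state, it also carries the strong Markov property to the limit. The infinite SDE never appears.\medskip

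For the martingale problem, we first use test functions which ignore small particles, for which the generator is bounded and continuous. The general case follows by dominated convergence, because a merger never decreases the total mass of the $k$ largest particles. This also avoids an incorrect inequality used in \cite{C}; see Remark \ref{rem}.\medskip

Several ingredients are borrowed. The distance $\dl$, the coupling of particles of equal rank and the $\dl$-estimates for mergers come from \cite{F,FL}. Their analogues for dislocations and the moment bound are in \cite{C}. We prove all these estimates again, replacing the explicit permutations of \cite{C} by the classical expression of the distance through counting functions, which is the form used by Fournier and Lauren\c{c}ot \cite{FLau}. The logarithmic functional is the one used by Crippa and De Lellis \cite{CDL} for ordinary differential equations with Sobolev coefficients.\medskip

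Section \ref{sec:not} fixes the notation, Section \ref{sec:res} states the theorem and Section \ref{sec:proof} proves it. Two deterministic lemmas are placed in Appendix \ref{app}.

\section{Notation and Definitions}\label{sec:not}

For non-increasing sequences $m,\tilde m$ of non-negative numbers and $\gamma\in(0,1]$, set
\[
\|m\|_\gamma=\sum_{k\ge1}m_k^\gamma,\qquad
\delta_\gamma(m,\tilde m)=\sum_{k\ge1}|m_k^\gamma-\tilde m_k^\gamma|,\qquad
d(m,\tilde m)=\sum_{k\ge1}2^{-k}|m_k-\tilde m_k|.
\]
Among such sequences, $\ell_\gamma$ is the set of those with $\|m\|_\gamma<\infty$, $\ell_{0+}$ the set of those with finitely many non-zero terms, and $\Theta$ the set of those whose first term is less than $1$. The space $(\ell_\gamma,\delta_\gamma)$ is complete and separable, being isometric to a closed subset of the Banach space of summable sequences.

\begin{hypothesis}\label{hyp}
Let $\lambda\in(0,1]$ and $\alpha\ge0$. The kernel $K:(0,\infty)^2\to[0,\infty)$ is symmetric, $F$ maps $(0,\infty)$ to $[0,\infty)$, and for each $a>0$ there are constants $\kappa_a,\mu_a$ such that, for $x,y,\tilde x,\tilde y\in(0,a]$,
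\begin{align}
|K(x,y)-K(\tilde x,\tilde y)|&\le\kappa_a\big(|x^\lambda-\tilde x^\lambda|+|y^\lambda-\tilde y^\lambda|\big),\label{hK}\\
|F(x)-F(\tilde x)|&\le\mu_a|x^\alpha-\tilde x^\alpha|.\label{hF}
\end{align}
The measure $\beta$ on $\Theta$ satisfies $\beta(\|\theta\|_1>1)=0$ and
\[
\Cb:=\int_\Theta\Big[(1-\theta_1)^\lambda+\sum_{k\ge2}\theta_k^\lambda\Big]\beta(d\theta)<\infty .
\]
\end{hypothesis}

This hypothesis is in force throughout, and $\ell_\lambda$ always carries the distance $\dl$. We have $\|m\|_1\le\|m\|_\lambda^{1/\lambda}$. The set $E_a=\{m\in\ell_\lambda:\|m\|_1\le a\}$ is closed, and by the mean value theorem
\begin{equation}\label{compare}
2d\le\delta_1\le\lambda^{-1}a^{1-\lambda}\,\dl\qquad\text{on }E_a\times E_a.
\end{equation}
After removing a $\beta$-null set, we may assume that $\Theta\subset E_1$.\medskip

\noindent\textbf{The generator.} For $i<j$, let $c_{ij}(m)$ be obtained from $m$ by replacing $m_i$ and $m_j$ with $m_i+m_j$. For $\theta\in E_1$, let $f_{i\theta}(m)$ be obtained by replacing $m_i$ with $\theta_1m_i,\theta_2m_i,\ldots$ In both cases the result is \emph{reordered}: its positive terms are listed in non-increasing order, followed by zeros if they are finitely many. These maps preserve each $E_a$. For $\e=(1,0,0,\ldots)$, the map $f_{i\e}$ is the identity. We put
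\begin{equation}\label{gen}
\begin{split}
\LL^\beta_{K,F}\Phi(m)={}&\sum_{i<j}K(m_i,m_j)\big[\Phi(c_{ij}(m))-\Phi(m)\big]\\
&+\sum_{i}F(m_i)\int_\Theta\big[\Phi(f_{i\theta}(m))-\Phi(m)\big]\beta(d\theta).
\end{split}
\end{equation}

\noindent\textbf{The kernels at zero.} Since $c_{ij}(m)=m$ when $m_j=0$ and $f_{i\theta}(m)=m$ when $m_i=0$, the values of the kernels at zero masses do not affect \eqref{gen}. They are set to $0$ in \cite{C}. We instead extend $K$ and $F$ by uniform continuity, so that \eqref{hK} holds on $[0,a]$. Let $\overline K_a$ and $\overline F_a$ be their maxima on $[0,a]^2$ and $[0,a]$. With $L_a=2\mu_aa^\alpha\max(1,\alpha/\lambda)$, we have
\begin{equation}\label{hF2}
(x^\lambda+y^\lambda)\,|F(x)-F(y)|\le L_a|x^\lambda-y^\lambda|\qquad\text{for }x,y\in[0,a].
\end{equation}
For $0<y\le x$, this follows from \eqref{hF} and the inequality $1-r^{\alpha/\lambda}\le\max(1,\alpha/\lambda)(1-r)$ with $r=(y/x)^\lambda$. The other cases follow by symmetry and continuity.

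\section{Results}\label{sec:res}

For $n\ge1$, let $\psi_n(m)=(m_1,\ldots,m_n,0,\ldots)$ and $\Theta(n)=\{\theta\in\Theta:\theta_1\le1-1/n\}$. These sets increase to $\Theta$, and $\beta(\Theta(n))\le n\Cb$. Let $\beta_n$ be the image under $\psi_n$ of the restriction of $\beta$ to $\Theta(n)$. We abbreviate $\LL=\LL^\beta_{K,F}$ and $\LL^n=\LL^{\beta_n}_{K,F}$.

For $m\in\ell_{0+}$, the \emph{finite process} $(M^n(m,t))_{t\ge0}$ is the Markov jump process on $\ell_{0+}$ with generator $\LL^n$, started at $m$. We check in Proposition \ref{finite} that it does not explode, so that its law is well defined. The following is \cite[Theorem 3.3]{C}, with ``local martingale'' strengthened to ``martingale''.

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp}.
\begin{enumerate}[i)]
\item For each $m\in\ell_\lambda$ there is a strong Markov process $(M(m,t))_{t\ge0}$ with paths in $\mathbb D([0,\infty),\ell_\lambda)$, unique in law, such that $M^n(m^n,\cdot)$ converges in law to $M(m,\cdot)$ in $\mathbb D([0,\infty),\ell_\lambda)$ whenever $m^n\in\ell_{0+}$ and $\dl(m^n,m)\to0$.
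\item For each $t\ge0$, the law of $M(m,t)$ depends continuously on $m\in\ell_\lambda$, for the weak convergence of probability measures on $(\ell_\lambda,\dl)$.
\item Let $\Phi:\ell_\lambda\to\mathbb R$ be bounded and Lipschitz for $d$. Almost surely, the expression $\LL\Phi(M(m,s))$ converges absolutely for almost every $s$, and
\[
\Phi(M(m,t))-\Phi(m)-\int_0^t\LL\Phi(M(m,s))\,ds
\]
is a martingale.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem}
In the arXiv version of \cite{C}, point iii) rests on the bound $d(c_{ij}(m),m)\le\frac32\,2^{-i}m_j$ (Lemma A.3 there), from which it is deduced that $\LL\Phi$ is bounded on bounded subsets of $\ell_\lambda$. For $m=(1,1,1,0,\ldots)$ and $(i,j)=(2,3)$, the left side is $5/8$ and the right side is $3/8$. The boundedness can fail as well: take $\lambda=1$, $K\equiv1$, $F\equiv0$ and $\Phi(m)=m_1\wedge1$. If $m$ consists of $N\ge2$ particles of mass $1/N$, then $\LL\Phi(m)=(N-1)/2$. We use the integrated bound \eqref{Hint} instead.
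\end{remark}

\section{A Poisson-driven construction}\label{sec:proof}

Set $\theta^{(n)}=\psi_n(\theta)$ if $\theta\in\Theta(n)$, and $\theta^{(n)}=\e$ otherwise. Then $\LL^n$ is obtained by writing $f_{i\theta^{(n)}}$ in place of $f_{i\theta}$ in \eqref{gen}, with the same measure $\beta$. Let $h(\theta)=\dl(\theta,\e)=1-\theta_1^\lambda+\sum_{k\ge2}\theta_k^\lambda$. From the definitions and $1-\theta_1^\lambda\le1-\theta_1\le(1-\theta_1)^\lambda$,
\begin{equation}\label{h}
\dl(\theta^{(n)},\e)+\dl(\theta^{(n)},\theta)=h(\theta),\qquad\int_\Theta h\,d\beta\le\Cb .
\end{equation}
Moreover $\dl(\theta^{(n)},\theta)\to0$ for each $\theta$, so by dominated convergence
\[
\varepsilon_n:=\int_\Theta\dl(\theta^{(n)},\theta)\,\beta(d\theta)\longrightarrow0 .
\]

Let $U$ be the set of \emph{marks} $(i,j,z)$ and $(i,\theta,z)$, where $1\le i<j$, $\theta\in\Theta$ and $z\ge0$. It carries the $\sigma$-finite measure $\nu$ given by counting measure in the indices, $\beta$ in $\theta$ and Lebesgue measure in $z$. A mark $u$ acts on a state $v$ by
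\[
T^n_uv=\begin{cases}
c_{ij}(v)&\text{if }u=(i,j,z)\text{ and }z\le K(v_i,v_j),\\
f_{i\theta^{(n)}}(v)&\text{if }u=(i,\theta,z)\text{ and }z\le F(v_i),\\
v&\text{otherwise.}
\end{cases}
\]
In the first two cases we say that $v$ \emph{accepts} $u$. For $v\in\ell_{0+}$ and bounded measurable $\Phi$, we have $\LL^n\Phi(v)=\int_U[\Phi(T_u^nv)-\Phi(v)]\,\nu(du)$.\medskip

All processes will be driven by one Poisson measure $\mathcal N$ on $(0,\infty)\times U$ with intensity $ds\,\nu(du)$. Let $(\mathcal F_t)$ be its usual augmented filtration. Almost surely, the atoms of $\mathcal N$ occur at distinct times. We use two standard facts \cite[Chapter II]{IW}. First, the shift of $\mathcal N$ by a finite stopping time $\tau$ is a copy of $\mathcal N$ independent of $\mathcal F_\tau$. Second (the compensation formula), for predictable $Z\ge0$ the integrals $\int_0^t\!\int_UZ\,d\mathcal N$ and $\int_0^t\!\int_UZ\,d\nu\,ds$ have the same expectation, and their difference is a martingale if this expectation is finite for all $t$.

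\subsection{The finite case}

Let $m\in\ell_{0+}\cap E_a$ have $N$ particles. The marks $u$ with $T_u^nm\ne m$ form a set of $\nu$-measure at most $\overline K_aN^2+\overline F_a\beta(\Theta(n))N<\infty$. Wait for the first atom $(s,u)$ of $\mathcal N$ with such a mark, jump to $T_u^nm$ at time $s$, and repeat from the new state. This is the jump process with generator $\LL^n$, and from now on $M^n(m,\cdot)$ denotes this version. It stays in $\ell_{0+}\cap E_a$.

\begin{proposition}\label{finite}
The number of jumps of $M^n(m,\cdot)$ in any bounded time interval has finite expectation, and
\begin{equation}\label{moment}
\E\,\|M^n(m,t)\|_\lambda\le\|m\|_\lambda\,e^{\overline F_a\Cb t}.
\end{equation}
\end{proposition}

By the two facts above, it follows that $M^n(m,\cdot)$ is strong Markov with respect to $(\mathcal F_t)$ and that, for measurable $\Phi$ bounded on $E_a$,
\begin{equation}\label{dynkin}
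\Phi(M^n(m,t))-\int_0^t\LL^n\Phi(M^n(m,s))\,ds\quad\text{is an $(\mathcal F_t)$-martingale.}
\end{equation}

\subsubsection{A logarithmic inequality}
This is the only comparison between two systems that we shall make.

\begin{proposition}\label{key}
For all $R,t>0$ there is a constant $C$ such that
\begin{equation}\label{log}
\E\log\Big(1+\frac1\eta\,\sup_{s\le t}\dl\big(M^p(m,s),M^q(\tilde m,s)\big)\Big)\le C
\end{equation}
for all $p,q\ge1$, all $m,\tilde m\in\ell_{0+}$ with $\|m\|_\lambda,\|\tilde m\|_\lambda\le R$, and all $\eta>\dl(m,\tilde m)+\varepsilon_p+\varepsilon_q$.
\end{proposition}

\subsubsection{Proofs}

\begin{proof}[Proof of Proposition \ref{finite}]
Stop the process at its $k$-th jump, and let $J_t\le k$ be the number of dislocations up to time $t$. There are at most $N+nJ_t$ particles at time $t$, so
\[
\E J_t\le\overline F_a\,\beta(\Theta(n))\int_0^t(N+n\,\E J_s)\,ds .
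\]
Gronwall's lemma bounds $\E J_t$ independently of $k$. Each merger removes a particle, so there are at most $N+(n+1)J_t$ jumps up to time $t$. Letting $k\to\infty$ proves the first claim. Since each particle contributes at most $a^\lambda$ to $\|\cdot\|_\lambda$, it also shows that $g(t)=\E\|M^n(m,t)\|_\lambda$ is locally bounded.

Mergers do not increase $\|\cdot\|_\lambda$, and a mark $(i,\theta,z)$ accepted by $v$ changes it by $v_i^\lambda(\|\theta^{(n)}\|_\lambda-1)\le v_i^\lambda h(\theta)$. The compensation formula and \eqref{h} give $g(t)\le\|m\|_\lambda+\overline F_a\Cb\int_0^tg(s)\,ds$, whence \eqref{moment}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Both processes stay in $E_a$, where $a=R^{1/\lambda}$. For $v,\tilde v\in E_a$, put
\[
\Delta_i=|v_i^\lambda-\tilde v_i^\lambda|,\qquad w_i=v_i^\lambda+\tilde v_i^\lambda,\qquad
\delta=\sum_i\Delta_i=\dl(v,\tilde v),\qquad W=\sum_iw_i .
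\]
We claim that, with $C_1=2\kappa_a+(L_a+\overline F_a)\Cb+\overline F_a$,
\begin{equation}\label{drift}
\int_U\big[\dl(T_u^pv,T_u^q\tilde v)-\delta\big]^+\nu(du)\le C_1(1+W)(\delta+\eta).
\end{equation}
Marks accepted by neither state contribute nothing. By \eqref{Ac}, neither do mergers accepted by both. Three cases remain.\smallskip

\emph{A merger $(i,j,z)$ accepted by exactly one state.} By \eqref{Ac} and the triangle inequality, the distance increases by at most $2w_j$. By \eqref{hK}, $z$ lies in an interval of length at most $\kappa_a(\Delta_i+\Delta_j)$. Since $w_j\le w_i$, the contribution is at most
\[
2\kappa_a\sum_{i<j}(\Delta_iw_j+\Delta_jw_i)\le2\kappa_aW\delta .
\]

\emph{A dislocation $(i,\theta,z)$ accepted by exactly one state.} By \eqref{Af0} and \eqref{h}, the distance increases by at most $w_ih(\theta)$, and $z$ lies in an interval of length $|F(v_i)-F(\tilde v_i)|$. By \eqref{hF2}, the contribution is at most $L_a\Cb\delta$.\smallskip

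\emph{A dislocation $(i,\theta,z)$ accepted by both states.} By \eqref{Af} and \eqref{h}, the distance increases by at most $\Delta_ih(\theta)+w_i\,\dl(\theta^{(p)},\theta^{(q)})$, and $z\le\overline F_a$. The contribution is at most $\overline F_a\Cb\delta+\overline F_aW(\varepsilon_p+\varepsilon_q)$.\smallskip

This proves \eqref{drift}. Now let $G(v,\tilde v)=\log(1+\dl(v,\tilde v)/\eta)$. By concavity, $\log(\delta'+\eta)-\log(\delta+\eta)\le(\delta'-\delta)/(\delta+\eta)$ for all $\delta'\ge0$, so \eqref{drift} yields
\[
\int_U\big[G(T_u^pv,T_u^q\tilde v)-G(v,\tilde v)\big]^+\nu(du)\le C_1\big(1+\|v\|_\lambda+\|\tilde v\|_\lambda\big).
\]
The supremum on $[0,t]$ of the step function $s\mapsto G(M^p(m,s),M^q(\tilde m,s))$ is at most its initial value plus the sum of its upward jumps. By the compensation formula and \eqref{moment}, its expectation is at most
\[
C:=\log2+C_1t\big(1+2R\,e^{\overline F_a\Cb t}\big).\qedhere
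\]
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{main}, i) and ii)]
By Markov's inequality, the supremum in \eqref{log} exceeds a given $r>0$ with probability at most $C/\log(1+r/\eta)$, which tends to $0$ with $\eta$.\smallskip

\emph{Existence.} Fix $m\in\ell_\lambda$ and $a>\|m\|_1$, and let $X^n_t=M^n(\psi_n(m),t)$. Since $\psi_n(m)\to m$ and $\varepsilon_n\to0$, the sequence $(X^n)$ is Cauchy in probability for locally uniform convergence in time. As $\ell_\lambda$ is complete, it converges in this sense, and almost surely along a subsequence. The limit $X=M(m,\cdot)$ is thus c\`adl\`ag and adapted, starts at $m$ and stays in $E_a$.\smallskip

\emph{Convergence and Feller property.} Write $M^\infty=M$ and $\varepsilon_\infty=0$. By Fatou's lemma, Proposition \ref{key} remains true when $p$, $q$ or both are infinite, the corresponding initial states being then allowed in $\ell_\lambda$. Taking $q=\infty$, we obtain
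\begin{equation}\label{conv}
\sup_{s\le t}\dl\big(M^{p_n}(v^n,s),M(v,s)\big)\longrightarrow0\quad\text{in probability, for each }t,
\end{equation}
whenever $p_n\to\infty$ in $\mathbb N\cup\{\infty\}$ and $v^n\to v$ in $\ell_\lambda$, with $v^n\in\ell_{0+}$ if $p_n<\infty$. The choice $p_n=n$ gives the convergence in i), which determines the law of $M(m,\cdot)$. The choice $p_n=\infty$ gives ii).\smallskip

\emph{Strong Markov property.} From now on, $n$ runs along a subsequence for which $X^n\to X$ locally uniformly, almost surely. Let $\tau$ be a finite $(\mathcal F_t)$-stopping time, let $\Phi$ be bounded and continuous on $\ell_\lambda$, and write $P^n_t\Phi(v)=\E\,\Phi(M^n(v,t))$. We know that
\[
\E\big[\Phi(X^n_{\tau+t})\mid\mathcal F_\tau\big]=P_t^n\Phi(X^n_\tau).
\]
Almost surely, $X^n_{\tau+t}\to X_{\tau+t}$ and $X^n_\tau\to X_\tau$. By \eqref{conv}, $P^n_t\Phi(v^n)\to P^\infty_t\Phi(v)$ for every sequence $v^n\in\ell_{0+}$ tending to $v$. So the left side converges in $L^1$, the right side converges almost surely, and $\E[\Phi(X_{\tau+t})\mid\mathcal F_\tau]=P^\infty_t\Phi(X_\tau)$.
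\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}, iii)]
We keep $a$, $X^n$, $X$ and the subsequence above, and assume without loss of generality that $\Phi$ is $1$-Lipschitz for $d$. Lemma \ref{A1} with $\gamma=1$ and \eqref{compare} give, for $v\in E_a$ and $\theta\in E_1$,
\begin{equation}\label{djump}
d(c_{ij}(v),v)\le v_j,\qquad d(f_{i\theta}(v),v)\le\tfrac12v_i\,\delta_1(\theta,\e)\le(1-\theta_1)v_i .
\end{equation}
Note that $1-\theta^{(n)}_1\le1-\theta_1$. Hence, when $\LL$ or $\LL^n$ is applied to a function that is $1$-Lipschitz for $d$, the fragmentation part converges absolutely on $E_a$ and is bounded by $B=a\overline F_a\Cb$. The coalescence part is dominated, term by term, by
\[
H(v)=\sum_{i<j}K(v_i,v_j)\,d(c_{ij}(v),v)\in[0,\infty].
\]

\emph{Step 1: integrability of $H$.} The function $V(v)=\sum_k2^{-k}v_k$ is $1$-Lipschitz for $d$, and $0\le V\le a$ on $E_a$. By Lemma \ref{A2}, $H\le3(\LL^nV+B)$ on $\ell_{0+}\cap E_a$. Applying \eqref{dynkin} to $V$, we get $\E\int_0^tH(X^n_s)\,ds\le3(a+Bt)$. Each term of $H$ is non-negative, and continuous on $E_a$ by \eqref{Ac} and \eqref{compare}. Fatou's lemma therefore gives
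\begin{equation}\label{Hint}
\E\int_0^tH(X_s)\,ds\le3(a+Bt).
\end{equation}
In particular, almost surely, $\LL\Phi(X_s)$ converges absolutely for almost every $s$.\smallskip

\emph{Step 2: test functions which ignore small particles.} For $r>0$, let
\[
\Phi_r(v)=\Phi\big((v_1-r)^+,(v_2-r)^+,\ldots\big).
\]
This function is $1$-Lipschitz for $d$, and $|\Phi_r-\Phi|\le r$. If $v\in E_a$ and $j>i>2a/r$, then $v_i+v_j\le2a/i<r$, so $\Phi_r(c_{ij}(v))=\Phi_r(v)$. By \eqref{djump}, for every $k\ge0$, the terms of $\LL\Phi_r(v)$ or $\LL^n\Phi_r(v)$ which involve a particle of rank greater than $k$ thus have total absolute value at most
\begin{equation}\label{tail}
\big(2a\overline K_a/r+\overline F_a\Cb\big)\sum_{l>k}v_l .
\end{equation}
With $k=0$, this bounds $\LL^n\Phi_r$ on $E_a$, uniformly in $n$.

Moreover, $\LL^n\Phi_r(v^n)\to\LL\Phi_r(v)$ whenever $v^n\to v$ in $E_a$. Indeed, Lemma \ref{A1} shows that $c_{ij}(v^n)\to c_{ij}(v)$ and $f_{i\theta^{(n)}}(v^n)\to f_{i\theta}(v)$. Since the kernels are continuous, each term of the two sums in \eqref{gen} converges, the integrand in $\theta$ being dominated by $a(1-\theta_1)$. The tails \eqref{tail} evaluated at $v^n$ tend to $0$ as $k\to\infty$, uniformly in $n$, because $\delta_1(v^n,v)\to0$.

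We may therefore pass to the limit in \eqref{dynkin} by bounded convergence, and
\begin{equation}\label{martr}
\Phi_r(X_t)-\int_0^t\LL\Phi_r(X_s)\,ds\quad\text{is an $(\mathcal F_t)$-martingale.}
\end{equation}

\emph{Step 3: the limit $r\to0$.} If $v\in E_a$ and $H(v)<\infty$, then $|\LL\Phi_r(v)|\le H(v)+B$, and $\LL\Phi_r(v)\to\LL\Phi(v)$ by dominated convergence in \eqref{gen}. By \eqref{Hint} and dominated convergence again, the martingales \eqref{martr} converge in $L^1$, for each $t$, to $\Phi(X_t)-\int_0^t\LL\Phi(X_s)\,ds$. This process is therefore a martingale.
\end{proof}

\appendix

\section{Estimates on mergers and dislocations}\label{app}

\begin{lemma}\label{A1}
Let $\gamma\in\{\lambda,1\}$, $v,\tilde v\in\ell_\lambda$, $\theta,\tilde\theta\in E_1$ and $i<j$. Then
\begin{gather}
\delta_\gamma(c_{ij}(v),c_{ij}(\tilde v))\le\delta_\gamma(v,\tilde v),\qquad
\delta_\gamma(c_{ij}(v),v)\le2v_j^\gamma,\label{Ac}\\
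\delta_\gamma(f_{i\theta}(v),f_{i\tilde\theta}(\tilde v))\le\delta_\gamma(v,\tilde v)
+|v_i^\gamma-\tilde v_i^\gamma|\,\delta_\gamma(\theta,\e)+\tilde v_i^\gamma\,\delta_\gamma(\theta,\tilde\theta),\label{Af}\\
\delta_\gamma(f_{i\theta}(v),v)\le v_i^\gamma\,\delta_\gamma(\theta,\e).\label{Af0}
\end{gather}
\end{lemma}

\begin{proof}
For summable non-negative families $(x_k)$ and $(y_k)$ with the same countable index set,
\begin{align*}
\sum_k|x_k-y_k|&=\int_0^\infty\sum_k\big|\mathbf 1_{\{x_k>r\}}-\mathbf 1_{\{y_k>r\}}\big|\,dr\\
&\ge\int_0^\infty\big|\#\{k:x_k>r\}-\#\{k:y_k>r\}\big|\,dr .
\end{align*}
The last integral is unchanged by reordering, and equality holds for non-increasing sequences. So any pairing of the particles of two systems, zeros allowed, gives an upper bound for $\delta_\gamma$. Below, the particles not involved in the jump are paired according to their ranks before the jump.

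For the first bound in \eqref{Ac}, pair the two merged particles. Since $(x+y)^\gamma$ is the $\ell^{1/\gamma}$-norm of the vector $(x^\gamma,y^\gamma)$, the triangle inequality gives
\[
|(v_i+v_j)^\gamma-(\tilde v_i+\tilde v_j)^\gamma|\le|v_i^\gamma-\tilde v_i^\gamma|+|v_j^\gamma-\tilde v_j^\gamma| .
\]
For the second, pair $v_i+v_j$ with $v_i$, and $0$ with $v_j$. Each pair costs at most $v_j^\gamma$.

For \eqref{Af}, pair $\theta_kv_i$ with $\tilde\theta_k\tilde v_i$ for every $k$. The term $|v_i^\gamma-\tilde v_i^\gamma|$ of $\delta_\gamma(v,\tilde v)$ is then replaced by
\[
\sum_k|\theta_k^\gamma v_i^\gamma-\tilde\theta_k^\gamma\tilde v_i^\gamma|
\le\|\theta\|_\gamma\,|v_i^\gamma-\tilde v_i^\gamma|+\tilde v_i^\gamma\,\delta_\gamma(\theta,\tilde\theta),
\]
and $\|\theta\|_\gamma\le1+\delta_\gamma(\theta,\e)$. Finally, \eqref{Af0} is the case $\tilde v=v$, $\tilde\theta=\e$.
\end{proof}

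\begin{lemma}\label{A2}
Let $V(v)=\sum_k2^{-k}v_k$. For $v\in\ell_\lambda$ and $i<j$,
\[
d(c_{ij}(v),v)\le3\big[V(c_{ij}(v))-V(v)\big].
\]
\end{lemma}

\begin{proof}
Let $D_k=\sum_{l\le k}([c_{ij}(v)]_l-v_l)$, with $D_0=0$. The $k$ largest particles of $v$ are contained in at most $k$ particles of $c_{ij}(v)$, so $D_k\ge0$. The lemma follows from
\begin{gather*}
V(c_{ij}(v))-V(v)=\sum_{k\ge1}2^{-k}(D_k-D_{k-1})=\frac12\sum_{k\ge1}2^{-k}D_k,\\
d(c_{ij}(v),v)\le\sum_{k\ge1}2^{-k}(D_k+D_{k-1})=\frac32\sum_{k\ge1}2^{-k}D_k.\qedhere
\end{gather*}
\end{proof}

\end{document}
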